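\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal A}
\newcommand{\Hi}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathscr F}
\newcommand{\ii}{\mathrm i}
\newcommand{\fe}{f_{\mathrm e}}
\newcommand{\slot}{\,\cdot\,}
\newcommand{\SYM}{S_{\mathrm{YM}}}
\newcommand{\SH}{S_{\mathrm H}}
\newcommand{\SgH}{S_{\mathrm{g\text{-}H}}}
\newcommand{\Sth}{S_{\vartheta}}

\begin{document}

\title[The Yang-Mills--Higgs matrix model from orthogonality]
{On the Yang-Mills--Higgs matrix model:\\
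the Spectral Action from one orthogonality relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short derivation of Perez-Sanchez's decomposition of the
Spectral Action of a Yang-Mills--Higgs matrix spectral triple
[arXiv:2105.01025, Thm.~6.1]. With the chirality as a fifth gamma matrix,
the quartic term is an instance of Pythagoras' theorem. The same
orthogonality removes the linear and cubic terms and presents each sector
as a combination of squared norms. The theorem is false as originally
printed: a term is missing in the gauge-Higgs sector, two positivity claims
need a further hypothesis, and the remainder depends on the Higgs field.
We prove the corrected theorem for the same triples and polynomials, and
show by one example that all three corrections are necessary.
\end{abstract}
\maketitle

\section{Introduction}

In noncommutative geometry, gauge and Higgs fields are inner fluctuations
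of a Dirac operator $D$, and their dynamics is governed by the Spectral
Action $\Tr f(D)$ \cite{CC}. On the \emph{fuzzy geometries} of Barrett
\cite{Bar}, $D$ is a finite matrix, so a polynomial $f$ defines a multimatrix
model. Such models were first simulated by Barrett-Glaser \cite{BG}, and
their actions were computed by means of chord diagrams in \cite{PS1}.

Perez-Sanchez \cite{PS} added an inner space to a four-dimensional fuzzy
geometry. His main result \cite[Thm.~6.1]{PS} splits the Spectral Action on
a flat Riemannian base, up to fourth order, into a Yang-Mills, a Higgs, a
gauge-Higgs and a Laplacian sector. The model is reviewed in
\cite[\S1.5]{HKPV} and \cite[\S6.6]{KP}; the original derivation is the only
one known to us. It obtains $D^2$ in three stages (base, gauge field, Higgs
field), multiplies out the square of the result, and evaluates the traces
of gamma matrices that arise
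\cite[Lem.~3.3, Prop.~4.6, Cor.~5.2, Lems.~5.5--5.6]{PS}. Odd powers and
positivity are treated separately. Here two observations replace these
steps:
\begin{itemize}\setlength\itemsep{.3em}
\item $D$ is linear in five anticommuting matrices, so $D^2$ takes one line.
\item The traces of $D,D^2,D^3,D^4$ are Hilbert-Schmidt products among
$1,D,D^2$, and these three operators come already expanded in an orthogonal
family of spinor matrices. Thus $D^3$ and $D^4$ need not be computed.
\end{itemize}
Both ingredients are borrowed. Treating scalar fields as further components
of a matrix gauge field, and the resulting formula for $D^2$, are standard
for Yang-Mills matrix models; see \cite{IKKT} and, closest to our use,
\cite[\S4.1]{BSW}. The orthogonality of the sixteen Dirac matrices is
classical \cite{Pau}. Our contribution is to reduce the theorem to these
facts and to correct its statement. The trace formulae
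\cite[Lems.~5.5--5.6]{PS} are right, and we recover them, but the theorem
drawn from them is not; Remark~\ref{rem:printed} lists the differences.

Section~\ref{sec:triples} sets up the model and fluctuates its Dirac
operator. Section~\ref{sec:traces} contains the orthogonality argument.
The main theorem and the comparison with \cite{PS} follow in
Section~\ref{sec:action}, and Section~\ref{sec:end} concludes. The proofs
use only linear algebra. From \cite{PS}, whose arXiv text we refer to
throughout, they take only definitions.

\section{Matrix spectral triples and their fluctuations}\label{sec:triples}

\begin{definition}[{cf. \cite[\S\S2, 4.1, 5.1]{PS}}]\label{def:triple}
A \emph{Yang-Mills--Higgs matrix spectral triple} on a flat, Riemannian,
four-dimensional fuzzy base consists of:
\begin{itemize}\setlength\itemsep{.3em}
\item the space $V=\C^4$, with pairwise anticommuting, anti-Hermitian
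matrices $\gamma^0,\dots,\gamma^3$ of square $-1$ and an anti-unitary $C$
commuting with them. The chirality
$\gamma=-\gamma^0\gamma^1\gamma^2\gamma^3$ is then a Hermitian involution
that anticommutes with each $\gamma^\mu$ and commutes with $C$;
\item the algebra $\A=M_N(\C)\otimes M_n(\C)$, $n\ge2$, with its
Hilbert-Schmidt product, acting by left multiplication on
$\Hi=V\otimes\A$, and the real structure $J=C\otimes *$;
\item the Dirac operator
\[
D_0=\sum_\mu\gamma^\mu\otimes[\mathsf L_\mu,\slot]
+\gamma\otimes(1_N\otimes D_F),
\]
where $\mathsf L_\mu\in\mathfrak u(N)\otimes1_n$ and $D_F\in M_n(\C)$ is
Hermitian.\footnote{As in \cite[\S5.1]{PS}, $D_F$ is an arbitrary Hermitian
matrix, not constrained by a grading of the inner space. It acts on the
left. One may add its right action in order to have $JD_0=D_0J$; this only
adds a self-adjoint term to $\Phi$ below and affects no proof.}
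\end{itemize}
Its \emph{fluctuation} by a self-adjoint one-form
$\omega=\sum_ju_j[D_0,w_j]$, with $u_j,w_j\in\A$, is
$D=D_0+\omega+J\omega J^{-1}$.
\end{definition}

\begin{lemma}\label{lem:fluct}
There are anti-Hermitian $\mathsf A_\mu\in\A$ and a Hermitian $\phi\in\A$
such that
\begin{equation}\label{eq:D}
D=\sum_\mu\gamma^\mu\otimes d_\mu+\gamma\otimes\Phi,
\end{equation}
where $d_\mu=[\mathsf L_\mu+\mathsf A_\mu,\slot]$ and
$\Phi=1_N\otimes D_F+\{\phi,\slot\}$. As operators on $\A$, these satisfy
$d_\mu^*=-d_\mu$ and $\Phi^*=\Phi$.
\end{lemma}

\begin{proof}
Left and right multiplications commute, so
$\omega=\sum_\mu\gamma^\mu\otimes\mathsf A_\mu+\gamma\otimes\phi$, where
$\mathsf A_\mu=\sum_ju_j[\mathsf L_\mu,w_j]$ and
$\phi=\sum_ju_j[1_N\otimes D_F,w_j]$ act on the left. Invertible,
pairwise anticommuting matrices are linearly independent, so
$\omega^*=\omega$ forces $\mathsf A_\mu^*=-\mathsf A_\mu$ and $\phi^*=\phi$.
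Conjugation by $J$ fixes $\gamma^\mu$ and $\gamma$, and turns left
multiplication by $T$ into right multiplication by $T^*$. This gives
Eq.~\eqref{eq:D}. Finally, the adjoint of multiplication by $T$ is
multiplication by $T^*$ on the same side.
\end{proof}

\begin{definition}
Write $d_\mu=\ell_\mu+\mathfrak a_\mu$, with
$\ell_\mu=[\mathsf L_\mu,\slot]$ and
$\mathfrak a_\mu=[\mathsf A_\mu,\slot]$. Greek indices are raised with
$\eta=\diag(-1,-1,-1,-1)$, so that $d^\mu=d_\mu^*$, and an index appearing
once up and once down is summed. The \emph{field strength} and the
\emph{Laplacian} are
\[
\F_{\mu\nu}=[d_\mu,d_\nu],\qquad
\vartheta=d^\mu d_\mu=\sum_\mu d_\mu^*d_\mu\ \ge0 .
\]
\end{definition}

Products of operators are compositions. An unadorned $\Tr$ is the trace of
operators $\A\to\A$, and $\|T\|^2=\Tr(T^*T)$.

\section{The first four traces}\label{sec:traces}

Set $\Gamma_\mu=\ii\gamma^\mu$ and $Y_\mu=-\ii d_\mu$ for $\mu=0,\dots,3$,
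and $\Gamma_4=\gamma$, $Y_4=\Phi$. The five $\Gamma_b$ are anticommuting
Hermitian involutions and the $Y_b$ are self-adjoint. Hence $D=D^*$ and
\begin{equation}\label{eq:square}
D=\sum_{b=0}^4\Gamma_b\otimes Y_b,\qquad
D^2=1_V\otimes Q+\sum_{b<c}\Gamma_b\Gamma_c\otimes[Y_b,Y_c],
\end{equation}
where $Q=\sum_bY_b^2=\vartheta+\Phi^2$.

\begin{lemma}\label{lem:traces}
One has $\Tr_\Hi D=\Tr_\Hi D^3=0$ and
\[
\tfrac14\Tr_\Hi D^2=\Tr Q,\qquad
\tfrac14\Tr_\Hi D^4=\|Q\|^2+\sum_{b<c}\|[Y_b,Y_c]\|^2 .
\]
\end{lemma}

\begin{proof}
A product of $k$ distinct $\Gamma$'s, $1\le k\le4$, anticommutes with one of
the five: with any of its factors if $k$ is even, and with any absent one if
$k$ is odd. Being conjugate to its negative, it is traceless. If $E$ and
$E'$ are different members of the list of sixteen unitaries
\[
1_V,\qquad \Gamma_b,\qquad \Gamma_b\Gamma_c\quad(b<c),
\]
then $E^*E'$ is such a product, up to sign. Therefore the inner product
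$\langle S,S'\rangle=\frac14\Tr_\Hi(S^*S')$ satisfies
\[
\Big\langle\sum_EE\otimes T_E,\ \sum_EE\otimes T'_E\Big\rangle
=\sum_E\Tr(T_E^*T'_E).
\]
For $k=1,2,3,4$, the number $\frac14\Tr_\Hi D^k$ equals
$\langle1,D\rangle$, $\langle1,D^2\rangle$, $\langle D,D^2\rangle$,
$\langle D^2,D^2\rangle$, respectively. Each is now read off from
Eq.~\eqref{eq:square}.
\end{proof}

\section{The Spectral Action and its sectors}\label{sec:action}

\begin{thm}\label{thm:main}
Let $D$ be any fluctuated Dirac operator as in
Definition~\ref{def:triple}. Let $f(x)=\frac12\sum_{k\ge1}a_kx^k$ be a real
polynomial and put $\fe(x)=\frac12(a_2x^2+a_4x^4)$. Then
\begin{equation}\label{eq:main}
\tfrac14\Tr_\Hi f(D)=\SYM+\SH+\SgH+\Sth+\Tr P,
\end{equation}
where $P$ is a noncommutative polynomial in $\ell_\mu,\mathfrak a_\mu,\Phi$
whose monomials have degree $\ge5$, with $P=0$ if $\deg f\le4$, and
\begin{subequations}\label{eq:sectors}
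\begin{alignat}{2}
\SYM&:=-\frac{a_4}4\Tr(\F_{\mu\nu}\F^{\mu\nu})
 &&=\frac{a_4}2\sum_{\mu<\nu}\|\F_{\mu\nu}\|^2,\label{eq:YM}\\
\SH&:=\Tr\fe(\Phi)
 &&=\frac{a_2}2\|\Phi\|^2+\frac{a_4}2\|\Phi^2\|^2,\label{eq:H}\\
\SgH&:=a_4\Tr(2\vartheta\Phi^2-d_\mu\Phi d^\mu\Phi)
 &&=a_4\sum_\mu\Big(\|d_\mu\Phi\|^2+\frac12\|[d_\mu,\Phi]\|^2\Big),
 \label{eq:gH}\\
\Sth&:=\Tr\fe(\vartheta^{1/2})
 &&=\frac{a_2}2\|\vartheta^{1/2}\|^2+\frac{a_4}2\|\vartheta\|^2.
 \label{eq:th}
\end{alignat}
\end{subequations}
In particular, $\SYM,\SgH\ge0$ if $a_4\ge0$, and $\SH,\Sth\ge0$ if
$a_2,a_4\ge0$.
\end{thm}

\begin{proof}
The equalities \eqref{eq:H} and \eqref{eq:th} hold because $\Phi$ and
$\vartheta^{1/2}$ are self-adjoint. From $d^\mu=d_\mu^*$ we get
$\F^{\mu\nu}=-\F_{\mu\nu}^*$, whence \eqref{eq:YM}. By cyclicity we also get
\begin{equation}\label{eq:cyc}
\sum_\mu\|d_\mu\Phi\|^2=\Tr(\vartheta\Phi^2),\qquad
\frac12\sum_\mu\|[d_\mu,\Phi]\|^2
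=\Tr(\vartheta\Phi^2-d_\mu\Phi d^\mu\Phi),
\end{equation}
whence \eqref{eq:gH}. By Lemma~\ref{lem:traces}, the terms of $f$ of degree
at most four contribute
\[
\frac{a_2}2\Tr(\vartheta+\Phi^2)
+\frac{a_4}2\Big(\Tr(\vartheta^2+\Phi^4+2\vartheta\Phi^2)
+\sum_\mu\|[d_\mu,\Phi]\|^2+\sum_{\mu<\nu}\|\F_{\mu\nu}\|^2\Big)
\]
to $\frac14\Tr_\Hi f(D)$, and this is the sum of the right-hand sides of
Eqs.~\eqref{eq:sectors}. By Eq.~\eqref{eq:square}, the other terms
contribute $\Tr P$ with
\[
P=\frac18\sum_{k\ge5}a_k\sum_{b_1,\dots,b_k=0}^4
\Tr_V(\Gamma_{b_1}\cdots\Gamma_{b_k})\,Y_{b_1}\cdots Y_{b_k},
\]
and each $Y_b$ is linear in $\ell_\mu,\mathfrak a_\mu,\Phi$.
\end{proof}

\begin{remark}\label{rem:printed}
The statement printed in \cite[Thm.~6.1]{PS} departs from
Theorem~\ref{thm:main} in three places:
\begin{enumerate}\setlength\itemsep{.3em}
\item[(i)] its gauge-Higgs sector is $-a_4\Tr(d_\mu\Phi d^\mu\Phi)$;
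\item[(ii)] it asserts $\SH,\Sth\ge0$ assuming only $a_4\ge0$;
\item[(iii)] its $P$ is a polynomial in $\ell_\mu,\mathfrak a_\mu$ alone.
\end{enumerate}
Concerning (i), the proof in \cite{PS} does reach the correct expression
$a_4\Tr(\vartheta\Phi^2-\frac12[d_\mu,\Phi][d^\mu,\Phi])$. The next step,
\cite[Eq.~6.3]{PS}, cancels two copies of $\Tr(\vartheta\Phi^2)$ which, by
Eq.~\eqref{eq:cyc}, add up. The lost term is $2a_4\sum_\mu\|d_\mu\Phi\|^2$.
For $f$ of degree four, the printed expansion thus holds if and only if
$d_\mu\Phi=0$ for every $\mu$. In the pure Yang-Mills case $D_F=0$ one has
$\Phi=0$, and Eq.~\eqref{eq:main} is the printed expansion for every $f$.
\end{remark}

The next example refutes (i), (ii) and (iii) without using
Lemma~\ref{lem:traces}.

\begin{example}
For real $s,t$, take $N=n=2$, $\omega=0$, $D_F=t1_2$,
\[
\mathsf L_0=\frac{\ii s}2\diag(1,-1)\otimes1_2,\qquad
\mathsf L_1=\mathsf L_2=\mathsf L_3=0 .
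\]
Then $\F_{\mu\nu}=0$ and $\Phi=t\cdot\mathrm{id}$. On the $16$-dimensional
space $\A$, the operator $\vartheta=-d_0^2$ has eigenvalues $0$ and $s^2$,
each eight times. Squaring $D=\gamma^0\otimes d_0+t\gamma\otimes\mathrm{id}$
gives $D^2=1_V\otimes(\vartheta+t^2)$, and
\[
\SYM=0,\qquad \SH=8(a_2t^2+a_4t^4),\qquad \Sth=4(a_2s^2+a_4s^4).
\]
\begin{enumerate}\setlength\itemsep{.3em}
\item[(i)] For $f(x)=x^4/2$,
\[
\tfrac14\Tr_\Hi f(D)=4t^4+4(s^2+t^2)^2=\SH+\Sth+8s^2t^2,
\]
in agreement with Eq.~\eqref{eq:gH}. The printed gauge-Higgs sector is
$-8s^2t^2$. The discrepancy is quartic in $(s,t)$, so no remainder of order
$\ge5$ can absorb it. Reading $d_\mu\Phi$ as a commutator, as in
\cite[\S1.5]{HKPV}, does not help, for that sector then vanishes.
\item[(ii)] If $a_2<0$, both $\SH$ and $\Sth$ are negative for small
non-zero $s,t$, whatever the value of $a_4$.
\item[(iii)] For $f(x)=x^6/2$ and $s=0$, the four sectors and all
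$\ell_\mu,\mathfrak a_\mu$ vanish, whereas $\Tr P=8t^6$.
\end{enumerate}
\end{example}

\section{Conclusions and outlook}\label{sec:end}

The quartic Spectral Action is the squared length of $D^2$. The components
of $D^2$ along $\Gamma_\mu\Gamma_\nu$ give the Yang-Mills action, and those
along $\Gamma_\mu\Gamma_4$ give the kinetic term of the Higgs field. The
component along $1_V$ gives the quartic parts of $\SH$ and $\Sth$, together
with a coupling $\Tr(\vartheta\Phi^2)$. Once this coupling is accounted
for, the gauge-Higgs sector is non-negative for $a_4\ge0$ as well.

Flatness was used to make $D$ linear in the $\Gamma_b$. A curved base adds
triple products of the $\gamma^\mu$, which are multiples of the matrices
$\Gamma_\mu\Gamma_4$. The same sixteen matrices therefore serve in that
case, but the coefficients in Eq.~\eqref{eq:square} have to be recomputed.

\end{document}
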